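\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SO}{\operatorname{SO}}

\title[Fundamental spherical designs]{Fundamental spherical designs, the Chen--Frommer--Lang conjecture, and irreducibility of the design variety}
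\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $t\ge1$ the two-dimensional sphere carries a spherical $t$-design with $(t+1)^2$ points which is also a fundamental system for polynomial interpolation of degree $t$. Equivalently, the sphere has an interpolatory quadrature rule with equal weights in every degree. This settles the conjecture of Chen, Frommer and Lang in its strong form, which was known for $t\le100$. Designs of this cardinality were constructed recently, and our contribution is to make them unisolvent. The main step is a structure theorem: for $N\ge(t+1)^2$, the complex solutions of the design equations form an irreducible variety of the expected dimension, and every $(t+1)^2$ points of its generic member are unisolvent. The proof uses exponential sums over finite fields and an explicit complex solution supported on parallel conics.
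\end{abstract}

\maketitle

\section{Introduction}

Quadrature and interpolation are the two basic ways of using a finite set of nodes on the sphere. Let $\Sp\subset\R^3$ be the unit sphere with its normalized area measure $\sigma$, and let $\Pi_t$ be the space of real polynomials of degree at most $t$, restricted to $\Sp$. Its dimension is $(t+1)^2$. Following Delsarte, Goethals and Seidel \cite{DGS}, the points $x_1,\dots,x_N\in\Sp$ are called a \textit{spherical $t$-design} if
\begin{equation}\label{eq: design}
\frac1N\sum_{i=1}^NP(x_i)=\int_{\Sp}P\,d\sigma\qquad\text{for all }P\in\Pi_t.
\end{equation}
A set of $(t+1)^2$ points is called a \textit{fundamental system} if no non-zero $P\in\Pi_t$ vanishes on it. In this case arbitrary data at the nodes have a unique interpolant in $\Pi_t$, and integrating the interpolant gives the \textit{interpolatory} quadrature rule of the system. We call a $t$-design \textit{fundamental} if it is a fundamental system. Thus a fundamental design is the same thing as an interpolatory rule with equal weights.

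On an interval, the search for such rules goes back to Chebyshev. Bernstein \cite{Ber} showed that an equal-weight rule of degree $t$ for Lebesgue measure needs a number of nodes of order $t^2$, so it can be interpolatory for only finitely many $t$. On the sphere, Seymour and Zaslavsky \cite{SZ} proved that designs exist in every degree. Bondarenko, Radchenko and Viazovska \cite{BRV} obtained designs with $O(t^2)$ points by a Brouwer degree argument.

Chen and Womersley \cite{CW} studied designs with exactly $(t+1)^2$ points and conjectured that they can always be found close to extremal fundamental systems. Chen, Frommer and Lang \cite{CFL} proved by interval arithmetic that fundamental $t$-designs exist for $t\le100$. They conjectured that a $t$-design with $(t+1)^2$ points exists for every $t$, and suggested further that it can be taken to be a fundamental system; see \cite[pp.~291--292]{CFL} and the account in \cite[Section 1.2]{XX}. We refer to the second statement as the strong form of their conjecture. Designs which serve for both integration and interpolation were studied numerically by An, Chen, Sloan and Womersley \cite{ACSW}.

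The statement on cardinality has recently been proved. Xu and Xu \cite{XX} constructed $t$-designs of every size $N\ge ct^2$, for any $c>4/(\pi\sqrt3)$ and all large $t$. Guo, Li and Wang \cite{GLW} presented a computer-assisted proof that $t$-designs with $(t+1)^2$ points exist for all $t>100$. These theorems do not assert that the designs are fundamental, and this property does not follow from the cardinality.

\begin{eg}
The vertices of a regular tetrahedron form a fundamental $1$-design. The vertices of a square on the equator form a $1$-design of the same size which is not fundamental. More generally, a centrally symmetric set of $(t+1)^2$ points is never fundamental. Indeed, the polynomials in $\Pi_t$ with the parity of $t$ form a space of dimension $(t+1)(t+2)/2$, on which such a set imposes at most $(t+1)^2/2$ conditions.
\end{eg}

In this paper we prove the strong form of the conjecture.

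\begin{mainthm}\label{thm: main}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $t\ge1$ there is a spherical $t$-design on $\Sp$ which consists of $(t+1)^2$ points and is a fundamental system.
\item There is an integer $T$ such that, for all $t\ge T$ and all $N\ge(t+1)^2$, there is a spherical $t$-design of $N$ points with pairwise distances at least $1/(61\sqrt N)$ in which every subset of $(t+1)^2$ points is a fundamental system.
\end{enumerate}
\end{mainthm}

Almost every set of $(t+1)^2$ points is fundamental, but the designs are cut out by $(t+1)^2-1$ equations. The difficulty is to exclude that the interpolation determinant vanishes on a whole family of designs. A fixed point argument gives little information on this determinant. We therefore study all complex solutions at once. Let $Q$ be the complex quadric with equation $\xi_1^2+\xi_2^2+\xi_3^2=1$, and let $Z_{t,N}\subset Q^N$ be the set of solutions of \eqref{eq: design}. We call it the \textit{design variety}.

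\begin{thm}[Theorem \ref{thm: irreducible}, Corollary \ref{cor: generic}]\label{thm: main2}
Let $t\ge1$ and $N\ge(t+1)^2$. Then $Z_{t,N}$ is irreducible of dimension $2N-(t+1)^2+1$. On a dense Zariski open subset of $Z_{t,N}$, every $(t+1)^2$ of the $N$ points form a fundamental system.
\end{thm}

We prove irreducibility by counting the solutions modulo large primes and applying the Lang--Weil estimate. This strategy has been used for other parameter spaces, for instance by Browning and Vishe \cite{BV}. Our count is the Fourier transform of the $N$-th power of an exponential sum over $Q$. An argument of Hooley \cite{Hoo} gives square-root cancellation outside a small family of phases. This makes the main term dominant as soon as $N$ exceeds the number of equations, and $(t+1)^2$ is the first such value.

Once $Z_{t,N}$ is known to be irreducible, it suffices to find one solution with non-zero determinant, and this solution need not be real. We place $1,3,\dots,2t+1$ points on parallel conics. Such arrays are classically unisolvent (see, e.g., \cite{Bos}), and over $\C$ their design equations can be solved one conic at a time. Finally, we return to the real sphere by showing that the maps used in the fixed point arguments of \cite{GLW,XX} can be moved off the degenerate locus.

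Theorem \ref{thm: main2} is independent of these recent results. Theorem \ref{thm: main}(i) uses the computer-assisted results of \cite{CFL} and \cite{GLW}. Part (ii), which contains (i) for large $t$, uses \cite{XX} instead.

\subsection*{Outline of the paper}
Section \ref{sec: prelim} fixes notation and states the results that we quote. In Section \ref{sec: sums} we estimate exponential sums on the quadric, and in Section \ref{sec: irreducible} we deduce irreducibility. In Section \ref{sec: complex} we construct complex fundamental systems with prescribed moments, which completes the proof of Theorem \ref{thm: main2}. Theorem \ref{thm: main} is proved in Section \ref{sec: real}.

\section{Preliminaries}\label{sec: prelim}

Throughout the paper, $t\ge1$ is fixed, and
\[
D=(t+1)^2,\qquad M=D-1,\qquad e(\theta)=e^{2\pi i\theta}.
\]

\subsection{Polynomials on the quadric}\label{subsec: quadric}
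In the coordinates $u=\xi_1+i\xi_2$, $v=\xi_1-i\xi_2$, $z=\xi_3$, the quadric $Q$ has the equation
\[
uv+z^2=1.
\]
We use this equation to define $Q$ over any field $K$ of characteristic different from $2$. The surface $Q$ is smooth and geometrically irreducible, so its coordinate ring $K[Q]$ is an integrally closed domain. A basis of $K[Q]$ is given by the monomials
\begin{equation}\label{eq: basis}
z^j,\qquad u^mz^j,\qquad v^mz^j\qquad(j\ge0,\ m\ge1).
\end{equation}
The degree of an element is the largest degree of a monomial in its expansion. The associated graded ring $K[u,v,z]/(uv+z^2)$ is a domain, and therefore
\begin{equation}\label{eq: degree}
\deg(fg)=\deg f+\deg g\qquad\text{for all non-zero }f,g\in K[Q].
\end{equation}
Let $\Pi_t(K)$ be the space of elements of degree at most $t$. It has dimension $D$, and $\Pi_t(\C)$ is the complexification of $\Pi_t$.

Enumerate the monomials \eqref{eq: basis} of degree at most $t$ as $\varphi_0=1,\varphi_1,\dots,\varphi_M$, and put
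\[
\Phi=(\varphi_1,\dots,\varphi_M):Q\to\A^M,\qquad \mu=\int_{\Sp}\Phi\,d\sigma.
\]
The monomials involving $u$ or $v$ have integral zero, and $\int z^j\,d\sigma=\frac12\int_{-1}^1z^j\,dz$. Hence $\mu\in\Q^M$, and the design variety
\begin{equation}\label{eq: Z}
Z_{t,N}=\Big\{(x_1,\dots,x_N)\in Q^N:\ \sum_{i=1}^N\Phi(x_i)=N\mu\Big\}
\end{equation}
is defined by $M$ equations with rational coefficients. We say that $x_1,\dots,x_D\in Q(\C)$ form a \textit{fundamental system} if
\[
\Delta(x_1,\dots,x_D):=\det\big(\varphi_{j-1}(x_i)\big)_{i,j=1}^D\neq0.
\]
For points of $\Sp$ this agrees with the definition in the introduction.

We will use the chart
\begin{equation}\label{eq: chart}
\A^2\to Q,\qquad (s,u)\mapsto(u,v,z)=\big(u,\ s(2-su),\ 1-su\big).
\end{equation}
It is a bijection onto the complement of the line $\{u=0,\ z=-1\}$. Indeed, $s=(1-z)/u$ if $u\ne0$, and $s=v/2$ if $u=0$ and $z=1$. In particular, $K[Q]\subset K[s,u]\subset K(Q)$. An element of $\Pi_t(K)$ has degree at most $3t$ as a polynomial in $s$ and $u$.

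\subsection{Varieties and exponential sums over finite fields}
A polynomial $f\in K[s,u]$ is called \textit{composite} if $f=g(h)$, where $g$ is a polynomial in one variable of degree at least $2$ and $h$ is a polynomial in $s,u$, both with coefficients in the algebraic closure $\overline K$. For a prime $p$, a polynomial $f\in\F_p[s,u]$ and $k\ge1$, put
\[
T_k(f)=\sum_{s,u\in\F_{p^k}}e\big(\Tr f(s,u)/p\big),
\]
where $\Tr$ is the trace from $\F_{p^k}$ to $\F_p$. We need the following classical results.

\begin{thm}\label{thm: classical}
For every $n\ge1$ there is a constant $C=C(n)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Weil \cite{Weil})} If $g\in\F_p[u]$ and $1\le\deg g\le n<p$, then $|\sum_{u\in\F_p}e(g(u)/p)|\le n\sqrt p$.
\item \textup{(Weil; see \cite{LW})} An absolutely irreducible $f\in\F_q[s,u]$ of degree at most $n$ has $q+\theta$ zeros in $\F_q^2$, where $|\theta|\le C\sqrt q$.
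\item \textup{(Bertini--Krull and Noether; see \cite[Chapter 3]{Sch})} If $f\in K[s,u]$ has degree at most $n$ and is neither constant nor composite, then $f-c$ is absolutely irreducible for all but at most $C$ values $c\in\overline K$.
\item \textup{(Bombieri \cite{Bom} and Deligne \cite{Del})} If $f\in\F_p[s,u]$ has degree at most $n$, then
\[
T_k(f)=\sum_jm_j\omega_j^k\qquad\text{for all }k\ge1.
\]
Here the $m_j$ are non-zero integers with $\sum_j|m_j|\le C$, the $\omega_j$ are distinct algebraic numbers, and for each $j$ there is an integer $w_j$ such that all conjugates of $\omega_j$ have modulus $p^{w_j/2}$.
\end{enumerate}
\end{thm}

We also use the following two consequences of \cite{LW}.

\begin{thm}\label{thm: LW}
\begin{enumerate}[label=(\roman*)]
\item A subvariety of $\A^M$ over $\overline{\F}_p$ of dimension at most $r$ contains at most $Cp^r$ points of $\F_p^M$, where $C$ depends only on $M$ and on its degree.
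\item Let $Z$ be a non-empty affine algebraic set defined by equations over $\Q$. Suppose that $Z(\C)$ has dimension $\delta$ and has $\rho$ irreducible components of dimension $\delta$. Then, along an infinite sequence of primes $p$,
\[
\#Z(\F_p)=\rho\,p^\delta+O(p^{\delta-1/2}).
\]
\end{enumerate}
\end{thm}

In (ii) one takes the sufficiently large primes which split completely in a number field over which all the components are defined.

\subsection{Real designs}
Let $V\subset\Pi_t$ be the space of polynomials with integral zero, so that $\dim V=M$. The following notion isolates the input of the fixed point argument of \cite{BRV}.

\begin{defn}\label{defn: family}
A \textit{Brouwer family} of degree $t$ and size $N$ is a continuous map
\[
G=(G_1,\dots,G_N):B\to(\Sp)^N,
\]
where $B$ is the closed unit ball of some norm on $V$, such that
\begin{equation}\label{eq: outward}
\sum_{i=1}^NP(G_i(P))>0\qquad\text{for all }P\in\partial B.
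\end{equation}
\end{defn}

\begin{thm}\label{thm: inputs}
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite{CFL})} For $1\le t\le100$ there is a fundamental spherical $t$-design.
\item \textup{(\cite[Proposition 2.2 and inequality (2.2)]{GLW})} For every $t\ge101$ there is a Brouwer family of degree $t$ and size $(t+1)^2$.
\item \textup{(\cite[Lemma 3.1 and Section 3.3]{XX}, with $c=1$)} There is an integer $T$ such that for all $t\ge T$ and $N\ge t^2$ there is a Brouwer family $G$ of degree $t$ and size $N$ with
\[
\operatorname{dist}(G_i(P),G_j(P))\ge\frac1{60\sqrt N}\qquad\text{for all }P\in B\text{ and }i\ne j.
\]
\end{enumerate}
\end{thm}

In (ii) the norm is $\|\nabla P\|_{L^2(\sigma)}$, and $G(P)$ is the image of a fixed configuration under the gradient flow of $P$. In (iii) the norm is $\|\nabla P\|_{L^1(\sigma)}$, and $G_i(P)$ is the point denoted by $z_i(P)$ in \cite{XX}.

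\section{Exponential sums on the quadric}\label{sec: sums}

In this section we show that the exponential sum of a polynomial on $Q$ has square-root cancellation unless the polynomial belongs to a small exceptional set. The second part of the next lemma is a case of a theorem of Hooley \cite{Hoo}. We include his argument because we need the constant to be uniform in the polynomial.

\begin{lem}\label{lem: Hooley}
Let $f\in\F_p[s,u]$ be non-constant, of degree at most $n<p$. Then the following hold, with $C$ depending only on $n$.
\begin{enumerate}[label=(\roman*)]
\item $|T_1(f)|\le Cp^{3/2}$.
\item If $f$ is not composite, then $|T_1(f)|\le Cp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $f$ has positive degree in $u$. Its leading coefficient in $u$ vanishes for at most $n$ values of $s$, which contribute at most $np$. For every other $s$, Theorem \ref{thm: classical}(i) bounds the sum over $u$ by $n\sqrt p$.

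(ii) Let $q=p^k$. For $c\in\F_q$, let $\nu_c$ be the number of zeros of $f-c$ in $\F_q^2$. We always have $\nu_c\le nq$. By Theorem \ref{thm: classical}(ii) and (iii), we have $\nu_c=q+O(\sqrt q)$ for all but $O(1)$ values of $c$. The mean of $\nu_c$ is $q$, so Parseval's identity on $\F_q$ gives
\begin{equation}\label{eq: second moment}
\sum_{a\in\F_p^\times}|T_k(af)|^2
\le\sum_{a\in\F_q^\times}\Big|\sum_{c\in\F_q}\nu_c\,e\big(\Tr(ac)/p\big)\Big|^2
=q\sum_{c\in\F_q}(\nu_c-q)^2\le C_1p^{3k},
\end{equation}
where $C_1$ depends only on $n$.

Write $T_k(f)=\sum_jm_j\omega_j^k$ as in Theorem \ref{thm: classical}(iv). If all $w_j\le2$, then $|T_1(f)|\le p\sum_j|m_j|$ and we are done. Suppose that $w:=\max_jw_j\ge3$. For $a\in\F_p^\times$, choose an automorphism $\gamma_a$ of $\overline{\Q}$ which sends $e(1/p)$ to $e(a/p)$. Then
\[
T_k(af)=\gamma_a(T_k(f))=\sum_jm_j\gamma_a(\omega_j)^k.
\]
The numbers $\gamma_a(\omega_j)$ are distinct and have moduli $p^{w_j/2}$. Expanding the square, we obtain
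\[
\lim_{L\to\infty}\frac1L\sum_{k=1}^Lp^{-wk}|T_k(af)|^2=\sum_{j:\,w_j=w}m_j^2\ge1.
\]
Summing over $a$ and using \eqref{eq: second moment}, we find $p-1\le C_1$. In this case the trivial bound $|T_1(f)|\le p^2\le(C_1+1)p$ suffices.
\end{proof}

For $\lambda\in\F_p^M$, put
\[
P_\lambda=\sum_{j=1}^M\lambda_j\varphi_j,\qquad S(\lambda)=\sum_{x\in Q(\F_p)}e\big(P_\lambda(x)/p\big).
\]
We call $\lambda\ne0$ \textit{exceptional} if $P_\lambda$ is composite as a polynomial in the coordinates $s,u$ of \eqref{eq: chart}.

\begin{prop}\label{prop: sums}
There is a constant $C=C(t)$ such that the following hold for every prime $p>3t$.
\begin{enumerate}[label=(\roman*)]
\item $S(0)=p^2+p$, and $|S(\lambda)|\le Cp^{3/2}$ for all $\lambda\ne0$.
\item $|S(\lambda)|\le Cp$ if $\lambda\neq0$ is not exceptional.
\item There are at most $Cp^{M/2}$ exceptional $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
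The chart \eqref{eq: chart} omits exactly $p$ points of $Q(\F_p)$. Hence $S(0)=p^2+p$ and $|S(\lambda)-T_1(P_\lambda)|\le p$. Since $P_\lambda$ is non-constant for $\lambda\ne0$, statements (i) and (ii) follow from Lemma \ref{lem: Hooley} with $n=3t$.

For (iii), let $K=\overline{\F}_p$, and suppose that $\lambda\ne0$ and $P_\lambda=g(h)$, where $h\in K[s,u]$ and $\ell=\deg g\ge2$. The function $h\in K(Q)$ is a root of $g(Y)-P_\lambda$, so it is integral over $K[Q]$. Therefore $h\in K[Q]$. By \eqref{eq: degree} we have $\deg P_\lambda=\ell\deg h$, with degrees taken in $K[Q]$. It follows that $2\le\ell\le t$ and $h\in\Pi_j(K)$, where $j=\lfloor t/\ell\rfloor$. In particular, there are no exceptional $\lambda$ if $t=1$, and we may assume that $t\ge2$.

After replacing $h$ by $\alpha h+\beta$ and changing $g$ accordingly, we may assume that the coefficient of $1$ in $h$ is zero and that one of its other coefficients equals $1$. This leaves $(j+1)^2-2$ parameters in $h$. The vector $\lambda$ is a polynomial function of these parameters and of the $\ell$ non-constant coefficients of $g$. Thus all exceptional $\lambda$ lie in the images of boundedly many polynomial maps $\A^r\to\A^M$ of bounded degree, where
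\[
r\le(t/\ell+1)^2-2+\ell.
\]
The right-hand side is convex in $\ell\in[2,t]$. Evaluating it at the endpoints and using $t\ge2$, we get
\[
r\le\max\{(t/2+1)^2,\ t+2\}\le\frac{t^2+2t}2=\frac M2.
\]
The closure of each image has dimension at most $M/2$, and its degree is bounded in terms of $t$. Theorem \ref{thm: LW}(i) now gives (iii).
\end{proof}

\section{Irreducibility of the design variety}\label{sec: irreducible}

We first count the solutions of the design equations modulo a prime. In this section the implied constants depend on $t$ and $N$.

\begin{prop}\label{prop: count}
Let $N\ge D$. For all sufficiently large primes $p$,
\[
\#Z_{t,N}(\F_p)=p^{2N-M}\big(1+O(p^{-1/2})\big).
\]
\end{prop}

\begin{proof}
Let $p>3t$ be a prime which divides none of the denominators of $\mu$. By \eqref{eq: Z} and the orthogonality of characters,
\[
\#Z_{t,N}(\F_p)=p^{-M}\sum_{\lambda\in\F_p^M}e(-N\lambda\cdot\mu/p)\,S(\lambda)^N,
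\]
where $\mu$ is reduced modulo $p$. We apply Proposition \ref{prop: sums}. The term $\lambda=0$ contributes $p^{2N-M}(1+p^{-1})^N$. The non-zero $\lambda$ which are not exceptional contribute $O(p^N)$. The exceptional ones contribute $O(p^{-M}p^{M/2}p^{3N/2})$. Therefore
\[
\#Z_{t,N}(\F_p)=p^{2N-M}\Big(1+O\big(p^{-1}+p^{M-N}+p^{(M-N)/2}\big)\Big).
\]
The result follows because $N\ge M+1$.
\end{proof}

\begin{thm}\label{thm: irreducible}
If $N\ge D$, then $Z_{t,N}(\C)$ is irreducible of dimension $2N-M$.
\end{thm}

\begin{proof}
By Proposition \ref{prop: count}, the equations have solutions modulo all large primes. So $Z_{t,N}(\C)$ is non-empty by the Nullstellensatz. Comparing Proposition \ref{prop: count} with Theorem \ref{thm: LW}(ii), we see that it has dimension $2N-M$ and has exactly one component of this dimension. On the other hand, it is cut out by $M$ equations in the irreducible variety $Q^N$ of dimension $2N$. By Krull's height theorem, each of its components has dimension at least $2N-M$. Hence there is only one component.
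\end{proof}

\section{Complex fundamental systems with prescribed moments}\label{sec: complex}

In this section we prove that the interpolation determinants do not vanish identically on $Z_{t,N}$. We allow an arbitrary right-hand side in the moment equations, so that all $N\ge D$ can be treated together.

\begin{thm}\label{thm: moments}
For every $b\in\C^M$ there is a fundamental system $x_1,\dots,x_D\in Q(\C)$ such that $\sum_{i=1}^D\Phi(x_i)=b$.
\end{thm}

\subsection{Arrays on parallel conics}
Let $z_0,\dots,z_t\in\C\setminus\{1,-1\}$ be distinct, and choose $r_k\ne0$ with $r_k^2=1-z_k^2$. For $0\le k\le t$, let $E_k\subset\C\setminus\{0\}$ be a set of $2k+1$ elements. The associated \textit{array} consists of the $D$ points
\begin{equation}\label{eq: array}
(u,v,z)=(r_k\zeta,\ r_k\zeta^{-1},\ z_k),\qquad \zeta\in E_k,\quad 0\le k\le t.
\end{equation}
The following factorization argument is standard; compare \cite{Bos}.

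\begin{lem}\label{lem: array}
Every array is a fundamental system.
\end{lem}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Suppose that $P\in\Pi_t(\C)$ vanishes on the array, and write
\[
P=f_0(z)+\sum_{m=1}^t\big(u^mf_m(z)+v^mf_{-m}(z)\big),\qquad\deg f_m\le t-|m|.
\]
The Laurent polynomial $\sum_{|m|\le t}r_t^{|m|}f_m(z_t)\zeta^m$ has $2t+1$ distinct non-zero roots, so $f_m(z_t)=0$ for all $m$. Thus $P=(z-z_t)P_1$ with $P_1\in\Pi_{t-1}(\C)$. The polynomial $P_1$ vanishes at the points with $k<t$, and hence $P_1=0$.
\end{proof}

The moments of the monomials $z^j$ involve only the heights $z_k$, which we choose first.

\begin{lem}\label{lem: heights}
For any $\beta_1,\dots,\beta_t\in\C$ there are distinct $z_0,\dots,z_t\in\C\setminus\{1,-1\}$ such that
\begin{equation}\label{eq: zonal}
\sum_{k=0}^t(2k+1)z_k^j=\beta_j\qquad(1\le j\le t).
\end{equation}
\end{lem}

\begin{proof}
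For positive numbers $w_1,\dots,w_r$, consider the map
\[
\Psi_w:\C^r\to\C^r,\qquad\Psi_w(y)=\Big(\sum_{i=1}^rw_iy_i^j\Big)_{j=1}^r.
\]
We claim that $\Psi_w(y)=0$ only for $y=0$. Indeed, collect the equal non-zero coordinates of $y$ and add their weights. If there were any, we would obtain a vanishing linear combination, with positive coefficients, of at most $r$ vectors $(\eta,\eta^2,\dots,\eta^r)$ with distinct $\eta\ne0$. This is excluded by the Vandermonde determinant. The components of $\Psi_w$ are homogeneous, so the claim implies that $\Psi_w$ is a finite morphism. In particular, it is surjective and has finite fibres.

Apply this with $r=t+1$ and the weights $2k+1$. Since the power sum of order $t+1$ can be prescribed arbitrarily, the system \eqref{eq: zonal} has infinitely many solutions. Now apply it with $r=t$. For fixed $i\ne k$, only finitely many solutions have $z_i=z_k$, as we see by merging these two variables and adding their weights. For fixed $k$, only finitely many solutions have $z_k=\pm1$, as we see by moving this term to the right-hand side. Any remaining solution has the required properties.
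\end{proof}

\subsection{Solving the equations one conic at a time}
On the $k$-th conic we will prescribe the $2k$ power sums of orders $\pm1,\dots,\pm k$. This leaves one free parameter, which we use to keep the points distinct both on this conic and on the next one.

Recall the following form of Newton's identities. If $\zeta^n+c_1\zeta^{n-1}+\dots+c_n$ is a monic polynomial and $m\le n$, then the $m$-th power sum of its roots equals
\begin{equation}\label{eq: Newton}
-mc_m+U_m(c_1,\dots,c_{m-1}),
\end{equation}
where the polynomial $U_m$ does not depend on $n$. In particular, there is a unique monic polynomial of degree $n$ whose roots have prescribed power sums of orders $1,\dots,n$.

\begin{lem}\label{lem: pencil}
Let $A^+$ and $A^-$ be monic polynomials of degree $k\ge0$, and suppose that the roots of $A^+$ are simple. For $\tau\ne0$, put
\[
R_\tau(\zeta)=\zeta^{k+1}A^+(\zeta)+\tau\zeta^kA^-(1/\zeta).
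\]
Then the $2k+1$ roots of $R_\tau$ are non-zero. If $p_m(\tau)$ denotes the sum of their $m$-th powers, the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $1\le m\le k$, the number $p_{\pm m}(\tau)$ is the $m$-th power sum of the roots of $A^\pm$.
\item $p_{\pm(k+1)}(\tau)=\alpha^\pm-(k+1)A^\mp(0)\,\tau^{\pm1}$, where $\alpha^\pm$ do not depend on $\tau$.
\item The roots of $R_\tau$ are simple for all but finitely many $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $R_\tau$ is monic of degree $2k+1$, and $R_\tau(0)=\tau$. Its coefficients $c_1,\dots,c_k$ are those of $A^+$, and $c_{k+1}=\tau A^-(0)$. The reciprocals of its roots are the roots of
\[
\tau^{-1}\zeta^{2k+1}R_\tau(1/\zeta)=\zeta^{k+1}A^-(\zeta)+\tau^{-1}\zeta^kA^+(1/\zeta).
\]
Thus (i) and (ii) follow from \eqref{eq: Newton}.

For (iii), write $R_\tau=F+\tau H$, where $F=\zeta^{k+1}A^+(\zeta)$ and $H=\zeta^kA^-(1/\zeta)$. Since $H(0)=1$ and $\deg H<\deg F$, the polynomial $W=F'H-FH'$ is non-zero. Every multiple root of $R_\tau$ is a root of $W$. It is therefore enough to show that a given $\zeta_0$ is a multiple root of $R_\tau$ for at most one $\tau$. If $H(\zeta_0)\ne0$, then the equation $R_\tau(\zeta_0)=0$ determines $\tau$. If $H(\zeta_0)=0$ and $R_\tau(\zeta_0)=0$, then $\zeta_0$ is a non-zero root of $F$, and so $F'(\zeta_0)\ne0$. In this case the equation $F'(\zeta_0)+\tau H'(\zeta_0)=0$ has at most one solution $\tau$.
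\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: moments}]
By Lemma \ref{lem: array}, it suffices to find an array with moment vector $b$. Choose the heights by Lemma \ref{lem: heights}, so that the equations for $z,\dots,z^t$ hold. It remains to choose the sets $E_k$. Put $p_{k,m}=\sum_{\zeta\in E_k}\zeta^m$.

Fix $1\le m\le t$. By \eqref{eq: array}, the equations for the monomials $u^mz^j$ and $v^mz^j$ say that
\begin{equation}\label{eq: mode}
\sum_{k=0}^tr_k^m\,p_{k,\pm m}\,f(z_k)=\Lambda_{\pm m}(f)\qquad\text{whenever }\deg f\le t-m,
\end{equation}
where $\Lambda_{\pm m}$ are linear functionals determined by $b$. The Lagrange polynomials
\[
L_{m,k}(z)=\prod_{m\le i\le t,\ i\ne k}\frac{z-z_i}{z_k-z_i}\qquad(m\le k\le t)
\]
form a basis of the polynomials of degree at most $t-m$. Substituting them in \eqref{eq: mode}, we see that the remaining equations are equivalent to
\begin{equation}\label{eq: triangular}
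p_{k,\pm m}=a_{k,\pm m}\qquad(1\le m\le k\le t),
\end{equation}
where
\begin{equation}\label{eq: a}
a_{k,\pm m}:=r_k^{-m}\Big(\Lambda_{\pm m}(L_{m,k})-\sum_{i=0}^{m-1}r_i^mL_{m,k}(z_i)\,p_{i,\pm m}\Big).
\end{equation}
Note that $a_{k,\pm m}$ depends only on $E_0,\dots,E_{m-1}$.

Once $E_0,\dots,E_{k-1}$ have been chosen, let $A_k^\pm$ be the monic polynomial of degree $k$ whose roots have the power sums $a_{k,\pm1},\dots,a_{k,\pm k}$. In particular, $A_0^\pm=1$. We choose the sets $E_k$ successively, maintaining the condition
\begin{equation}\label{eq: H}
\text{the roots of $A_k^+$ are simple},\qquad A_k^+(0)\ne0,\qquad A_k^-(0)\ne0.\tag{$H_k$}
\end{equation}
It holds for $k=0$.

Assume \eqref{eq: H}, and let $E_k$ be the set of roots of the polynomial $R_\tau$ of Lemma \ref{lem: pencil} with $A^\pm=A_k^\pm$. For all but finitely many $\tau\ne0$, this is a set of $2k+1$ non-zero numbers which satisfies \eqref{eq: triangular} for the given $k$. If $k=t$, the construction is complete.

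If $k<t$, we examine how $A_{k+1}^\pm$ depends on $\tau$. The numbers $a_{k+1,\pm m}$ with $m\le k$ do not involve $E_k$. By \eqref{eq: a}, the only term of $a_{k+1,\pm(k+1)}$ which involves $E_k$ is
\[
-(r_k/r_{k+1})^{k+1}L_{k+1,k+1}(z_k)\,p_{k,\pm(k+1)}.
\]
Here $L_{k+1,k+1}(z_k)\ne0$, because the heights are distinct. It follows from Lemma \ref{lem: pencil}(ii), \eqref{eq: H} and \eqref{eq: Newton} that
\[
A_{k+1}^\pm(\zeta)=B^\pm(\zeta)+\kappa^\pm\tau^{\pm1},
\]
where the monic polynomials $B^\pm$ of degree $k+1$ and the constants $\kappa^\pm\ne0$ are independent of $\tau$. The polynomial $A_{k+1}^+$ has a multiple root only if $-\kappa^+\tau$ is a critical value of $B^+$. Each of the numbers $A_{k+1}^\pm(0)$ vanishes for at most one $\tau$. Hence $(H_{k+1})$ holds after we exclude finitely many further values of $\tau$. This completes the induction.
\end{proof}

For $I\subset\{1,\dots,N\}$ with $|I|=D$, let $\Delta_I$ be the function on $Q^N$ obtained by evaluating $\Delta$ at the points with indices in $I$.

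\begin{cor}\label{cor: generic}
Let $N\ge D$. Then
\[
Y_{t,N}:=\bigcup_{|I|=D}\{X\in Z_{t,N}(\C):\Delta_I(X)=0\}
\]
is an algebraic set of dimension at most $2N-M-1$.
\end{cor}

\begin{proof}
Fix $I$, and choose the points $x_i\in Q(\C)$ with $i\notin I$ arbitrarily. Theorem \ref{thm: moments}, applied to $b=N\mu-\sum_{i\notin I}\Phi(x_i)$, completes them to a point of $Z_{t,N}(\C)$ at which $\Delta_I\ne0$. Thus each set in the union is a proper closed subset of $Z_{t,N}(\C)$. The assertion follows from Theorem \ref{thm: irreducible}.
\end{proof}

\section{Existence of fundamental spherical designs}\label{sec: real}

We now return to real points. The mere existence of a real design would not suffice, since all real points of an irreducible variety may lie in a proper subvariety. A Brouwer family rules this out.

\begin{lem}\label{lem: avoid}
Let $G:B\to(\Sp)^N$ be a Brouwer family of degree $t$, and let $Y\subset(\Sp)^N$ be a real algebraic set of dimension less than $2N-M$. Then for every $\varepsilon>0$ there are $P\in B$ and a $t$-design $(x_1,\dots,x_N)\notin Y$ such that $\operatorname{dist}(x_i,G_i(P))<\varepsilon$ for all $i$.
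\end{lem}

\begin{proof}
Since $\partial B$ is compact, we may decrease $\varepsilon$ so that \eqref{eq: outward} holds for every map whose components are uniformly within $\varepsilon$ of those of $G$. Approximate each $G_i$ by a polynomial map with values in $\R^3$, and project radially onto $\Sp$. This gives a smooth map $G':U\to(\Sp)^N$ on an open neighbourhood $U$ of $B$ in $V$, whose components are within $\varepsilon/2$ of those of $G$ on $B$.

The map
\[
\Theta:U\times\SO(3)^N\to(\Sp)^N,\qquad\Theta(P,\gamma)=\big(\gamma_1G'_1(P),\dots,\gamma_NG'_N(P)\big)
\]
is a submersion, because $\SO(3)^N$ acts transitively on $(\Sp)^N$. The set $Y$ is a finite union of smooth submanifolds of codimension greater than $M$ (see \cite[Chapter 2]{BCR}). As $\dim U=M$, the set $\Theta^{-1}(Y)$ is a finite union of submanifolds of dimension less than $3N$. Its projection to $\SO(3)^N$ therefore has measure zero. Choose $\gamma$ outside this projection, and so close to the identity that each $\gamma_i$ moves every point by less than $\varepsilon/2$. Then $G''=\Theta(\cdot,\gamma)|_B$ is a Brouwer family within $\varepsilon$ of $G$, and its image is disjoint from $Y$.

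We conclude as in \cite{BRV}. Fix an inner product on $V$, and define a continuous map $F:B\to V$ by
\[
\langle F(P),P'\rangle=\sum_{i=1}^NP'(G''_i(P))\qquad(P'\in V).
\]
Then $\langle F(P),P\rangle>0$ on $\partial B$. Let $\|\cdot\|$ be the norm whose unit ball is $B$. If $F$ had no zero, Brouwer's theorem would give a fixed point $P$ of the map $P\mapsto-F(P)/\|F(P)\|$. This point would lie on $\partial B$ and satisfy $\langle F(P),P\rangle<0$, which is impossible. Hence $F(P)=0$ for some $P\in B$. This means that $G''(P)$ is a $t$-design.
\end{proof}

\begin{thm}\label{thm: real}
Let $N\ge(t+1)^2$, and suppose that there is a Brouwer family $G$ of degree $t$ and size $N$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every neighbourhood of $G(B)$ in $(\Sp)^N$ contains a $t$-design in which any $(t+1)^2$ points form a fundamental system.
\item The $t$-designs in $(\Sp)^N$ form a real algebraic set of dimension exactly $2N-M$. Those in which some $(t+1)^2$ points fail to be fundamental form a subset of smaller dimension.
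\end{enumerate}
\end{thm}

\begin{proof}
We use the coordinates $\xi_1,\xi_2,\xi_3$, in which $(\Sp)^N=Q(\C)^N\cap\R^{3N}$. The real points of a complex algebraic set of dimension $\delta$ form a real algebraic set of dimension at most $\delta$ (see \cite[Section 2.8]{BCR}). By Corollary \ref{cor: generic}, the set $Y=Y_{t,N}\cap(\Sp)^N$ has dimension less than $2N-M$. Lemma \ref{lem: avoid} gives (i).

In the same way, Theorem \ref{thm: irreducible} shows that the set of real designs has dimension at most $2N-M$. If its dimension were smaller, we could take it as the set $Y$ in Lemma \ref{lem: avoid} and obtain a contradiction. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(i) For $t\le100$ this is Theorem \ref{thm: inputs}(i). For $t\ge101$, apply Theorem \ref{thm: real}(i) to the family of Theorem \ref{thm: inputs}(ii). The resulting points are distinct, since their interpolation determinant is non-zero.

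(ii) Let $T$ and $G$ be as in Theorem \ref{thm: inputs}(iii). The configurations whose pairwise distances exceed $1/(61\sqrt N)$ form an open neighbourhood of $G(B)$. Theorem \ref{thm: real}(i) provides the required design in this neighbourhood.
\end{proof}

\begin{rmk}
Our argument is qualitative. It gives no bound for the Lebesgue constants of the designs in Theorem \ref{thm: main}, and it does not address the further expectation in \cite{CW} that a design lies close to a system which maximizes $|\Delta|$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ACSW} C. An, X. Chen, I. H. Sloan and R. S. Womersley, \emph{Well conditioned spherical designs for integration and interpolation on the two-sphere}, SIAM J. Numer. Anal. \textbf{48} (2010), 2135--2157.

\bibitem{Ber} S. N. Bernstein, \emph{Sur les formules de quadrature de Cotes et Tchebycheff}, C. R. Acad. Sci. URSS \textbf{14} (1937), 323--326.

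\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{Bom} E. Bombieri, \emph{On exponential sums in finite fields, II}, Invent. Math. \textbf{47} (1978), 29--39.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. (2) \textbf{178} (2013), 443--452.

\bibitem{Bos} L. Bos, \emph{On certain configurations of points in $\R^n$ which are unisolvent for polynomial interpolation}, J. Approx. Theory \textbf{64} (1991), 271--280.

\bibitem{BV} T. Browning and P. Vishe, \emph{Rational curves on smooth hypersurfaces of low degree}, Algebra Number Theory \textbf{11} (2017), 1657--1675.

\bibitem{CFL} X. Chen, A. Frommer and B. Lang, \emph{Computational existence proofs for spherical $t$-designs}, Numer. Math. \textbf{117} (2011), 289--305.

\bibitem{CW} X. Chen and R. S. Womersley, \emph{Existence of solutions to systems of underdetermined equations and spherical designs}, SIAM J. Numer. Anal. \textbf{44} (2006), 2326--2341.

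\bibitem{Del} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

\bibitem{DGS} P. Delsarte, J. M. Goethals and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{GLW} J. Guo, C. Li and L. Wang, \emph{Spherical $t$-designs on $\Sp$ with exactly $(t+1)^2$ points}, arXiv:2612.37120 (2026).

\bibitem{Hoo} C. Hooley, \emph{On exponential sums and certain of their applications}, in: Journ\'ees Arithm\'etiques 1980, London Math. Soc. Lecture Note Ser. \textbf{56}, Cambridge Univ. Press, 1982, 92--122.

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Sch} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Encyclopedia Math. Appl. \textbf{77}, Cambridge Univ. Press, 2000.

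\bibitem{SZ} P. D. Seymour and T. Zaslavsky, \emph{Averaging sets: a generalization of mean values and spherical designs}, Adv. Math. \textbf{52} (1984), 213--240.

\bibitem{Weil} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\bibitem{XX} Zhiqiang Xu and Zili Xu, \emph{Spherical $t$-designs on $\Sp$ for every $N\ge(\frac{4}{\pi\sqrt3}+o(1))t^2$}, arXiv:2612.32057 (2026).

\end{thebibliography}

\end{document}
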